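\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}

\newcommand*\bQ{\mathbb{Q}}
\newcommand*\bZ{\mathbb{Z}}
\newcommand*\bR{\mathbb{R}}
\newcommand*\bC{\mathbb{C}}
\newcommand*\cO{\mathcal{O}}
\newcommand*\cE{\mathcal{E}}
\newcommand*\OK{\cO_K}
\newcommand*\OL{\cO_L}
\newcommand*\fa{\mathfrak{a}}
\newcommand*\fb{\mathfrak{b}}
\newcommand*\fd{\mathfrak{d}}
\newcommand*\ve{\varepsilon}
\DeclareMathOperator\Tr{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Ordering and counting totally positive integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A totally real number field $K$ is known to be determined by its additive semigroup $\OK^+(+)$ of totally positive integers. We show that much less information suffices. The partially ordered set $\OK^+(\prec)$, and even its first-order theory, determines $K$, also when $K$ has infinite degree. If $K$ has degree $n\geq2$ and discriminant $\Delta$, then it is also determined by the numbers of totally positive integers of trace $m$ for $m\leq\Delta^{c(n)}$. A similar statement holds for every grading of the semigroup.
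\end{abstract}

\maketitle

\section{Introduction}

The totally positive integers of a totally real field $K$ form an additive semigroup $\OK^+(+)$, whose generators control much of the arithmetic of definite quadratic forms over $K$; see the survey~\cite{Ka}. For real quadratic fields, Dress and Scharlau~\cite{DS} described these generators by continued fractions. Hejda and Kala~\cite{HK} found the relations between them and deduced that distinct real quadratic fields have non-isomorphic semigroups. They asked about higher degrees, and Kala and Roy~\cite{KR} recently proved that $\OK^+(+)$ determines every totally real number field. Their proof uses the addition to build a real vector space, and then reads off $K$ from the extreme rays of the totally positive cone.

In this article we strengthen these results in two independent ways. First we discard the addition and remember only which elements are summands of which, that is, the partial order $\prec$. Theorem~\ref{thm:order} says that for totally real fields $K,L$ of finite or infinite degree, every order isomorphism $\OK^+\to\OL^+$ is a field isomorphism multiplied by a totally positive unit. Order isomorphisms of many real cones are known to be linear~\cite{Ze,LGI}, but the positive orthant is not one of them, as each coordinate can be reparametrized at will. The rigidity here is arithmetic. It comes from the indecomposable elements whose double is uniquely decomposable, which were also the starting point of the reconstruction in~\cite{HK}.

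In fact, no isomorphism is needed. In Theorem~\ref{thm:sentence} we express the presence of a given subfield by a first-order sentence about $\prec$. Hence totally real fields with elementarily equivalent ordered sets are isomorphic, and each totally real number field is characterized by a single sentence (Corollary~\ref{cor:elem}). The order does not suffice outside the totally real case, but the semigroup determines every algebraic field that has a real embedding (Proposition~\ref{prop:real}).

Secondly, we discard both the addition and the order, and only count. Let $t_K(m)$ be the number of totally positive integers of trace $m$ in a totally real number field $K$ of degree $n\geq2$ and discriminant $\Delta_K$. We prove that the finite list of integers
\[
 t_K(m),\qquad 1\leq m\leq \Delta_K^{c(n)},
\]
determines $K$ among all totally real number fields (Corollary~\ref{cor:trace}). This follows from Theorem~\ref{thm:count}, which treats an arbitrary grading of $\OK^+(+)$ and so also contains the theorem of Kala and Roy. A power of $\Delta_K$ is necessary in every degree, although we do not find the best exponent. We also show that $t_K-t_L$ is unbounded whenever $K\not\simeq L$ (Theorem~\ref{thm:bounded}).

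For comparison, the Dedekind zeta function, which counts ideals by norm, does not determine a number field~\cite{Pe}, while the integral trace form and its theta series have been studied as invariants for special classes of fields~\cite{MR,BMR}. The average behaviour of $t_K(m)$ was investigated by Ash and Friedberg~\cite{AF}. We look instead at the generating power series near the unit circle, an idea that goes back to Hecke's work on fractional parts~\cite{He}, and we use a quantitative form of Roth's theorem to detect its singularities from finitely many coefficients.

\section{Preliminaries}

A \textsl{totally real field} is an algebraic extension of $\bQ$, possibly infinite, all of whose embeddings into $\bC$ are real; a \textsl{number field} always has finite degree. We write $\alpha\succ\beta$ if $\tau\alpha>\tau\beta$ for all real embeddings $\tau$, and $\alpha\succeq\beta$ if $\alpha\succ\beta$ or $\alpha=\beta$. We put $\OK^+=\{\alpha\in\OK:\alpha\succ0\}$ and $S_K=\OK^+\cup\{0\}$. The \textsl{signature} of $\alpha\neq0$ is the family of signs of the numbers $\tau\alpha$.

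Let $F$ be a totally real number field of degree $n$, with discriminant $\Delta_F$, different $\fd_F$, and group of totally positive units $U_F$. We denote the images of $x\in F$ under the real embeddings by $x_1,\dots,x_n$, and in this way view $F$ inside $\bR^n$. Dirichlet's unit theorem has the following standard consequences.
\begin{itemize}
\item[(U)] The group $U_F$ is Zariski dense in the irreducible hypersurface $x_1\cdots x_n=1$ of $\bC^n$. Indeed, distinct characters of this torus remain distinct, hence linearly independent, on $U_F$. In particular, no non-zero homogeneous polynomial vanishes on $U_F$.
\item[(A)] If $n\geq2$ and $I_1,\dots,I_n$ are non-empty open intervals, one of which, say $I_k$, is unbounded, then $\prod I_j$ contains an element of $\cO_F$. Indeed, take $\ve\in U_F$ with $\ve_j>1$ for all $j\neq k$. After multiplication by high powers of $\ve$, the box contains arbitrarily large cubes.
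\end{itemize}

Let $h$ be the absolute logarithmic height. For non-zero algebraic numbers $x,y\in\bC$ we have $h(1/x)=h(x)$, $h(x-y)\leq h(x)+h(y)+\log2$, and Liouville's inequality $\bigl|\log|x|\bigr|\leq[\bQ(x):\bQ]\,h(x)$. If $Q$ is a positive integer and $Qx\in\cO_F$, then
\begin{equation}\label{eq:height}
 h(x)\leq\log Q+\frac1n\sum_j\log^+|x_j|.
\end{equation}
We will need Roth's theorem in the following form. It is the case of \cite[Theorem~2.1]{Si}, as restated in~\cite[\S\,4]{HS}, in which only the infinite places are used.

\begin{theorem}[Silverman]\label{thm:roth}
For $n\geq1$ and $\kappa>2$ there is $r=r(n,\kappa)$ with the following property. Let $F$ be a totally real number field of degree $n$, and let $\beta_1,\dots,\beta_n$ be real algebraic numbers of degree at most $n$. Then at most $r$ elements $x\in F$ satisfy both
\[
 \frac1n\sum_j\log^+|x_j-\beta_j|^{-1}\geq\kappa h(x)
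 \quad\text{and}\quad
 h(x)\geq r\max\{1,h(\beta_1),\dots,h(\beta_n)\}.
\]
\end{theorem}

\section{Isomorphisms of the ordered set $\OK^+(\prec)$}

In this section we recover the field from the intervals that have exactly three elements. Let $K$ be a totally real field. An element $v\in\OK^+$ is a \textsl{relative minimum} if $w=0$ is the only $w\in\OK$ with $-v\prec w\prec v$. The element $1$ is a relative minimum, because a non-zero integer has norm of absolute value at least $1$, and the property is preserved under multiplication by totally positive units. By Minkowski's theorem, a relative minimum that lies in a number field $E\subset K$ satisfies $N_{E/\bQ}(v)\leq\sqrt{\Delta_E}$.

For $x,y,z\in S_K$, let $\mathsf M(x,y,z)$ mean that $y$ is the unique element with $x\prec y\prec z$.

\begin{lemma}\label{lem:mid}
We have $\mathsf M(x,y,z)$ if and only if $y-x=z-y$ and this element is a relative minimum.
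\end{lemma}

\begin{proof}
The map $u\mapsto x+z-u$ permutes the elements strictly between $x$ and $z$. If $y$ is the only one, then $2y=x+z$. The rest is the definition of a relative minimum, translated by $y$.
\end{proof}

For the next two lemmas we fix a totally real number field $F$ of degree $n$, and we denote by $\Gamma$ the set of all finite sums of elements of $U_F$, including $0$.

\begin{lemma}\label{lem:linear}
Let $W$ be a $\bQ$-vector space, and let $f\colon\Gamma\to W$ satisfy $f(0)=0$ and
\begin{equation}\label{eq:mid}
 f(x)-2f(x+\ve)+f(x+2\ve)=0\quad\text{for all }x\in\Gamma,\ \ve\in U_F.
\end{equation}
Then $f$ extends to a unique $\bQ$-linear map $F\to W$.
\end{lemma}

\begin{proof}
By (U), there is a finite set $\cE\subset U_F$ on which no non-zero quadratic form on $F$ vanishes. In particular $\cE$ spans $F$, which gives uniqueness. We must show that $f$ respects all linear relations, and so we may assume that $W=\bQ$.

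The function $k\mapsto f(\sum_{\eta\in\cE}k_\eta\eta)$ on $\bZ_{\geq0}^{\cE}$ is affine in each variable by~\eqref{eq:mid}. Hence it is a polynomial $p$ of degree at most one in each variable. If $l\in\bZ^{\cE}$ and $\sum l_\eta\eta=0$, then $p(k+l)=p(k)$ for all $k$ with large entries, and thus identically. Then also $p(k+tl)=p(k)$ for all $t\in\bQ$. Therefore $p(k)=q(\sum k_\eta\eta)$ for a polynomial function $q$ on $F$.

The Hessian of $q$ at any point is a quadratic form that vanishes on $\cE$, so it is zero. As $q(0)=0$, the function $q$ is linear. It does not change when we enlarge $\cE$, and so it agrees with $f$ on all of $\Gamma$.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $\varphi\colon F\to K$ be a $\bQ$-linear map such that $\varphi(\ve)$ is a relative minimum for every $\ve\in U_F$. Then $\varphi/\varphi(1)$ is a field embedding.
\end{lemma}

\begin{proof}
Let $E\subset K$ be a number field containing $\varphi(F)$. For each embedding $\tau$ of $E$, we can write $\tau\varphi(x)=\ell_\tau(x_1,\dots,x_n)$ with a non-zero real linear form $\ell_\tau$. The polynomial $p=\prod_\tau\ell_\tau$ takes only finitely many values on $U_F$, since these are positive integers not exceeding $\sqrt{\Delta_E}$. By (U), it is a non-zero constant on $x_1\cdots x_n=1$. Being homogeneous, it has no zero in $(\bC^\times)^n$. A linear form with at least two non-zero coefficients has such a zero, and so every $\ell_\tau$ is a multiple of one coordinate. Hence $\tau(\varphi(x)/\varphi(1))=x_j$ for some $j$ depending only on $\tau$.
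\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:order}
Let $K,L$ be totally real fields of finite or infinite degree. Every isomorphism of ordered sets $f\colon\OK^+(\prec)\to\OL^+(\prec)$ has the form $f(x)=\ve\,\iota(x)$, where $\iota\colon K\to L$ is a field isomorphism and $\ve$ is a totally positive unit of $L$.
\end{theorem}

\begin{proof}
Put $f(0)=0$ and fix a number field $F\subset K$. For $x\in S_F$ and $\eta\in U_F$, the relation $\mathsf M(x,x+\eta,x+2\eta)$ holds in $S_K$, and it is preserved by $f$. By Lemmas~\ref{lem:mid} and~\ref{lem:linear}, for each $a\in S_F$ there is a linear map $\varphi_a\colon F\to L$ with
\[
 f(a+\gamma)=f(a)+\varphi_a(\gamma)\quad\text{for all }\gamma\in\Gamma.
\]
Let $\varphi=\varphi_0$. Each $\varphi(\eta)=f(\eta)-f(0)$ is a relative minimum, so $\varphi=f(1)\iota_F$ for an embedding $\iota_F\colon F\to L$ by Lemma~\ref{lem:mult}.

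We claim that $g=f-\varphi$ vanishes on $S_F$. For $F=\bQ$ we have $S_F=\Gamma$, so assume $F\neq\bQ$. Given $a\in S_F$, take a rational integer $m\succ a$. For $\gamma\in\Gamma$ and $k\geq1$, applying $f$ to $k\gamma\preceq a+k\gamma\preceq m+k\gamma$ gives
\[
 0\preceq f(a)+k\bigl(\varphi_a(\gamma)-\varphi(\gamma)\bigr)\preceq\varphi(m).
\]
Letting $k\to\infty$, we get $\varphi_a=\varphi$, that is, $g(a+\gamma)=g(a)$. The group $\Gamma-\Gamma$ spans $F$, so it contains $q\cO_F$ for some integer $q\geq1$. Thus $g(a)$ depends only on $a$ modulo $q$.

Now take $a,b\in S_F$ and an embedding $\tau$ of $L$. By (A), we can change $b$ modulo $q$ so that $b\succ a$ and $\tau\iota_F(b-a)$ is arbitrarily small. Then $f(b)\succ f(a)$, and so
\[
 \tau g(a)-\tau g(b)<\tau\varphi(b-a)=\tau f(1)\cdot\tau\iota_F(b-a).
\]
Hence $\tau g(a)\leq\tau g(b)$. By symmetry $g$ is constant, and $g(0)=0$ proves the claim.

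It follows that the maps $\iota_F$ are compatible and define an embedding $\iota\colon K\to L$ with $f=f(1)\iota$. As $f$ is onto, $\OL=S_L-S_L=f(1)\iota(\OK)$. Therefore $f(1)$ is a unit and $\iota$ is onto.
\end{proof}

Note that we cannot drop the assumption that the fields are totally real. If a number field $K\neq\bQ$ has exactly one real embedding, then $\OK^+(\prec)$ is a countable dense linear order without endpoints, and all such orders are isomorphic. For the semigroup, however, one real embedding is enough. The proof adapts the classical argument that pure states are multiplicative, cf.~\cite{Kd}.

\begin{proposition}\label{prop:real}
Let $K,L$ be algebraic extensions of $\bQ$, each with at least one real embedding. Every semigroup isomorphism $f\colon\OK^+(+)\to\OL^+(+)$ has the form given in Theorem~\ref{thm:order}.
\end{proposition}

\begin{proof}
The map $f$ extends to a $\bQ$-linear bijection $K\to L$ that preserves $\succ$ in both directions and satisfies $f(\OK)=\OL$. Put $\iota=f/f(1)$. Fix a real embedding $\tau$ of $L$ and $a\in K$ with $0\prec a\prec1$. The functional $\ell(y)=\tau\iota(a\,\iota^{-1}(y))$ satisfies $0<\ell(w)<\tau w$ for $w\succ0$.

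If $\tau y>0$, weak approximation in $\bQ(y)$ gives $w\succ0$ with $y+w\succ0$ and $\tau w$ arbitrarily small, and so $\ell(y)\geq0$. Applying this to $\pm(y-q)$ with $q\in\bQ$, we get $\ell(y)=\ell(1)\tau y$ for all $y\in L$. This says that $\iota(ax)=\iota(a)\iota(x)$ for all $x\in K$. The elements $a$ as above span $K$, so $\iota$ is a field isomorphism. Finally, $f(1)$ is a unit because $f(1)\OL=f(\OK)=\OL$.
\end{proof}

\section{First-order properties}

We now show that the first-order theory of $\OK^+(\prec)$ already determines the totally real field $K$. All formulas are in the language whose only non-logical symbol is $\prec$. We may work in $S_K$, where $0$ is the least element: a sentence about $S_K$ turns into one about $\OK^+$ if we treat the value $0$ separately at each quantifier.

\begin{lemma}\label{lem:sign}
There is a formula $\mathsf S(x,y,x',y')$ which, for every totally real field $K\neq\bQ$, holds in $S_K$ exactly when $x\notin\{0,y\}$, $x'\notin\{0,y'\}$, and $x-y$ has the same signature as $x'-y'$.
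\end{lemma}

\begin{proof}
Each use of (A) below is in a number field $F\subset K$, $F\neq\bQ$, that contains the given elements. Let $\mathsf C(x,y,w)$ say that every $u$ with $u\succeq y$ and $u\succeq w$ satisfies $u\succeq x$. It holds if and only if $\tau x\leq\max(\tau y,\tau w)$ for all $\tau$. Indeed, if this inequality fails at $\tau$, then (A) gives $u\succ y,w$ with $\tau u<\tau x$.

Let $\mathsf D(x,y,y')$ say that $\mathsf C(x,y,w)\Leftrightarrow\mathsf C(x,y',w)$ for all $w$. For $x\notin\{0,y,y'\}$, it holds if and only if $x-y$ and $x-y'$ have the same signature. This condition is clearly sufficient. If it fails, say $\tau y<\tau x<\tau y'$, take $w\in\cO_F^+$ smaller than $x$ at $\tau|_F$ and larger than $x$ at the other embeddings of $F$. Then $\mathsf C(x,y',w)$ holds and $\mathsf C(x,y,w)$ does not.

Finally, let $\mathsf S$ say that $x\notin\{0,y\}$, $x'\notin\{0,y'\}$, and that either both $x\succ y$ and $x'\succ y'$, or some $w\notin\{0,x,x'\}$ satisfies
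\[
 \mathsf D(x,y,w),\quad\mathsf D(w,x,x'),\quad\text{and}\quad\mathsf D(x',w,y').
\]
This implies that the signatures agree. Conversely, suppose that they agree and contain a negative sign. Then (A) provides a suitable $w\succ0$, namely one that is smaller than both $x,x'$ where the sign is positive and larger than both where it is negative.
\end{proof}

\begin{theorem}\label{thm:sentence}
For every totally real number field $F$ there is a sentence $\Phi_F$ such that, for every totally real field $K$, the ordered set $\OK^+(\prec)$ satisfies $\Phi_F$ if and only if $F$ embeds into $K$.
\end{theorem}

\begin{proof}
We may assume that $F\neq\bQ$. Choose a finite set $\cE\subset U_F$ that contains $1$, is closed under inversion, generates $U_F$, and spans $F$. Take a rational integer $m$ with $m\succ\ve$ for all $\ve\in\cE$, and put
\[
 A=\{\eta\ve:\eta,\ve\in\cE\}\cup\{0,1,\dots,m\}\subset\Gamma.
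\]
The condition that a function $f$ agrees on $A$ with a linear map amounts to finitely many linear equations in the values of $f$. By Lemma~\ref{lem:linear} and linear duality, each of them is a finite $\bQ$-linear combination of $f(0)=0$ and the equations~\eqref{eq:mid}. Let $\mathcal R$ be the finite set of pairs $(x,\ve)$ used in these combinations, together with $(0,1)$. Let $A'$ consist of $A$ and all $x,x+\ve,x+2\ve$ with $(x,\ve)\in\mathcal R$.

Consider the maps $f\colon A'\to S_K$ such that $f(0)=0$ and
\[
 \mathsf M\bigl(f(x),f(x+\ve),f(x+2\ve)\bigr)\quad\text{for all }(x,\ve)\in\mathcal R.
\]
By Lemma~\ref{lem:mid}, each such $f$ agrees on $A$ with a unique linear map $\varphi\colon F\to K$. We call these linear maps \textsl{frames}. The set of tuples $(\varphi(a))_{a\in A}$ coming from frames is defined by a formula independent of $K$, so we can quantify over frames. For every frame, $\varphi(1)$ is a relative minimum.

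Call a frame $\varphi$ \textsl{similar} to a frame $\varphi_0$ if
\[
 \mathsf S\bigl(\varphi(\ve),\varphi(k),\varphi_0(\ve),\varphi_0(k)\bigr)
 \quad\text{for all }\ve\in\cE\setminus\{1\}\text{ and }1\leq k\leq m.
\]
Let $\Phi_F$ be the following sentence.
\begin{quote}
There is a frame $\varphi_0$, similar to itself, such that for every frame $\varphi$ similar to $\varphi_0$ and every $\eta\in\cE$, some frame $\varphi'$ similar to $\varphi_0$ satisfies $\varphi'(\ve)=\varphi(\eta\ve)$ for all $\ve\in\cE$.
\end{quote}

Suppose that $\Phi_F$ holds. As $\cE$ spans $F$, its last condition means that $\varphi'(x)=\varphi(\eta x)$ for all $x\in F$. By induction, $x\mapsto\varphi_0(\eta x)$ is a frame for every $\eta\in U_F$. Hence all $\varphi_0(\eta)$ are relative minima, and $F$ embeds into $K$ by Lemma~\ref{lem:mult}.

Conversely, suppose that $F\subset K$ and let $\varphi_0$ be the inclusion. For each relative minimum $v$ of $K$, the map $x\mapsto vx$ is a frame similar to $\varphi_0$. This family of frames is stable under $v\mapsto v\eta$, so it suffices to show that no other frame is similar to $\varphi_0$.

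Let $\varphi$ be similar to $\varphi_0$, put $v=\varphi(1)$, and take $\ve\in\cE\setminus\{1\}$. By Lemma~\ref{lem:sign}, for each $\tau$ the positive numbers $\tau(\varphi(\ve)/v)$ and $\tau\ve$ lie on the same side of each of $1,\dots,m$. As $\tau\ve<m$, they differ by less than $1$. Thus $-v\prec\varphi(\ve)-v\ve\prec v$, which forces $\varphi(\ve)=v\ve$. Therefore $\varphi(x)=vx$ for all $x\in F$.
\end{proof}

\begin{corollary}\label{cor:elem}
Totally real fields $K,L$ of finite or infinite degree are isomorphic if and only if $\OK^+(\prec)$ and $\OL^+(\prec)$ are elementarily equivalent. If $K$ is a number field, then one sentence distinguishes it from all non-isomorphic totally real fields.
\end{corollary}

\begin{proof}
Assume elementary equivalence. By Theorem~\ref{thm:sentence}, each number field $F\subset K$ has a non-empty finite set of embeddings into $L$. The inverse limit of these sets is non-empty, so $K$ embeds into $L$. Likewise $L$ embeds into $K$. Every endomorphism of an algebraic extension of $\bQ$ is onto, whence $K\simeq L$.

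Let now $[K:\bQ]=n$. In view of $\Phi_K$, we only have to express that $[L:\bQ]\leq n$. We use the sentence saying that among any $n+1$ elements there is one that lies below every common upper bound of the others. If $[L:\bQ]\leq n$, select for each embedding an element at which it is largest; any element not selected has the required property. If $L$ contains a number field $F$ of degree greater than $n$, use (A) to choose $n+1$ elements of $\cO_F^+$, the $i$th of which exceeds $1$ exactly at the $i$th embedding. By (A) again, all the elements but the $i$th have a common upper bound $u$ with $u_i<1$, so the sentence fails.
\end{proof}

\section{Estimating the generating series}

We turn to counting. From now on, $K$ is a totally real number field of degree $n\geq2$, and implied constants depend only on $n$, unless we indicate otherwise. A \textsl{grading} of $\OK^+(+)$ is a homomorphism to the positive integers. It extends to a linear map $\OK\to\bZ$, so the gradings are exactly the maps $\alpha\mapsto\Tr(\delta\alpha)$ with $0\prec\delta\in\fd_K^{-1}$. Fix such a $\delta$ and put
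\[
 t_{K,\delta}(m)=\#\{\alpha\in\OK^+:\Tr(\delta\alpha)=m\},\qquad
 G_K(z)=\sum_{m\geq1}t_{K,\delta}(m)e^{2\pi imz}.
\]

The lattice $\delta\OK\subset\bR^n$ has covolume $V=N(\delta)\sqrt{\Delta_K}$, and its dual is $\fa=(\delta\fd_K)^{-1}$. The integral ideal $\delta\fd_K$ has norm $Q=N(\delta)\Delta_K$, and $\OK\subset\fa\subset Q^{-1}\OK$. Let $B\geq\max(Q,\Delta_K)$. Then $B^{-1}\leq V\leq B$, and since $B\geq5$, constants can be absorbed into powers of $B$.

Non-zero elements of $\delta\OK$ and of $\fa$ have norms of absolute value at least $1/B$. Hence a box with sides parallel to the axes and of volume $v$ contains at most $1+Bv$ points of either lattice, as we see by cutting it into slabs of volume less than $1/B$. Using cubes of side $Y\geq1$, we get
\begin{equation}\label{eq:trivial}
 \sum_{m\geq1}t_{K,\delta}(m)e^{-\pi m/Y}\ll BY^n.
\end{equation}

We will evaluate $G_K$ at $z=\xi+i/Y$ with $\xi\in\bR$. Put $T=Y^{2n}$ and
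\[
 P(\mu)=\prod_j|\mu_j-z|,\qquad
 w(\mu)=\prod_j\frac{1}{(\mu_j-z)\bigl(1+i(\mu_j-z)/T\bigr)}.
\]
The first estimate uses Poisson summation and a dyadic decomposition, as is customary for such lattices, cf.~\cite{Sk}.

\begin{lemma}\label{lem:poisson}
For $\xi\in\bR$ and $Y\geq B^2$, we have
\[
 (2\pi i)^nVG_K(z)=\sum_{\substack{\mu\in\fa\\P(\mu)<Y^{-1/2}}}w(\mu)+O\bigl(Y^{1/2}\log^nY\bigr).
\]
\end{lemma}

\begin{proof}
As $|\mu_j-z|\geq1/Y$ for all $j$, the displayed sum is finite. Let us bound the sum of $|w(\mu)|$ over the remaining $\mu\in\fa$. The number $i(\mu_j-z)$ has positive real part, so
\[
 |w(\mu)|\leq P(\mu)^{-1}\prod_j\min\bigl(1,T/|\mu_j-z|\bigr).
\]
For $k\in\bZ_{\geq0}^n$, consider the $\mu$ with $2^{k_j}\leq Y|\mu_j-z|<2^{k_j+1}$ for all $j$, and put $v=\prod_j(2^{k_j}/Y)$. There are at most $1+4^nBv$ of them, and they satisfy $P(\mu)\geq v$. Those with $P(\mu)\geq Y^{-1/2}$ therefore contribute at most
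\[
 (Y^{1/2}+4^nB)\prod_j\min(1,2^{-k_j}TY).
\]
The sum of these bounds over all $k$ is $O(Y^{1/2}\log^nY)$.

Let $g(x)=\prod_je^{2\pi izx_j}(1-e^{-2\pi Tx_j})$ on the positive orthant and $g(x)=0$ elsewhere. This function is continuous and decays exponentially. Its Fourier transform is $(2\pi i)^{-n}w$, which we have just seen to be absolutely summable over $\fa$. Hence Poisson summation gives
\[
 (2\pi i)^nV\sum_{x\in\delta\OK}g(x)=\sum_{\mu\in\fa}w(\mu).
\]
For $x\in\delta\OK^+$, the inequality of arithmetic and geometric means yields
\[
 \Tr(x)/Y+Tx_j\geq\bigl(TY^{1-n}N(x)\bigr)^{1/n}\geq Y.
\]
Together with~\eqref{eq:trivial}, this shows that
\[
 V\Bigl|G_K(z)-\sum_{x\in\delta\OK}g(x)\Bigr|
 \leq V\sum_{x\in\delta\OK^+}\sum_je^{-2\pi(\Tr(x)/Y+Tx_j)}
 \ll B^2Y^ne^{-\pi Y}\ll1.\qedhere
\]
\end{proof}

We call $Y$ \textsl{good} for $(\fa,\xi)$ if every $\mu\in\fa$ with $P(\mu)<Y^{-1/2}$ has $\mu_j=\xi$ for some $j$, and \textsl{bad} otherwise. Theorem~\ref{thm:roth} does not bound the size of the bad values, but it confines them to a few intervals.

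\begin{lemma}\label{lem:good}
There is an integer $C=C(n)\geq n$ with the following property. If $\xi\geq2$ is algebraic of degree at most $n$ and $h(\xi)\leq\log B$, then the bad values $Y\geq B^C$ are covered by at most $C$ intervals of the form $[Y_0,Y_0^C]$.
\end{lemma}

\begin{proof}
Let $C$ be large, let $Y\geq B^C$ be bad, and let $\mu$ witness this. We have $\xi\leq B^n\leq Y$ and $|\mu_j-z|\leq Y^{n-1}$ for all $j$, so $h(\mu)\leq n\log Y$ by~\eqref{eq:height}. On the other hand, $0<|\mu_j-\xi|<Y^{-1/(2n)}$ for some $j$, so Liouville's inequality gives $\frac1{2n}\log Y\leq n^2(h(\mu)+h(\xi)+\log2)$. Thus
\begin{equation}\label{eq:range}
 \frac{\log Y}{4n^3}\leq h(\mu)\leq n\log Y.
\end{equation}

In particular $\mu\neq0$. Put $x=1/\mu$. Let $\beta_j=1/\xi$ if $|\mu_j-\xi|<1$, and $\beta_j=0$ otherwise. In the first case $1<\mu_j<1+\xi$ and $|x_j-\beta_j|\leq|\mu_j-\xi|$. In the second case $|x_j-\beta_j|^{-1}=|\mu_j|$ and $\max(1,|\mu_j|)\leq(1+\xi)|\mu_j-\xi|$. So in both cases
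\[
 \log^+|x_j-\beta_j|^{-1}\geq2\log^+|\mu_j|-\log|\mu_j-\xi|-2\log(1+\xi).
\]
We average over $j$ and use~\eqref{eq:height}, the bound $\prod_j|\mu_j-\xi|<Y^{-1/2}$, and~\eqref{eq:range}. For large $C$ we obtain
\[
 \frac1n\sum_j\log^+|x_j-\beta_j|^{-1}
 \geq2h(\mu)+\frac{\log Y}{2n}-O(\log B)
 \geq\Bigl(2+\frac1{4n^2}\Bigr)h(x).
\]
Let $r=r(n,2+1/(4n^2))$ be as in Theorem~\ref{thm:roth}. If $C\geq4n^3r$, then $h(x)\geq r\log B$ by~\eqref{eq:range}, so the theorem applies. There are $2^n$ choices of $(\beta_j)$, and hence at most $2^nr$ witnesses $\mu$ for all the bad $Y\geq B^C$ together. By~\eqref{eq:range}, each witness serves only for $Y$ in one interval $[Y_0,Y_0^{4n^4}]$.
\end{proof}

Let us record what happens at a good value. Let $\xi$ be totally real of degree exactly $n$, and let $k\leq n$ be the number of elements of $\fa$ with the same minimal polynomial as $\xi$. As $P$ and $w$ are symmetric functions, all these elements have the same values $P(\xi)$ and $w(\xi)$, computed from the conjugates of $\xi$. For good $Y\geq B^2$, Lemma~\ref{lem:poisson} therefore gives
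\begin{equation}\label{eq:main}
 (2\pi i)^nVG_K(z)=k\,w(\xi)+O\bigl(Y^{1/2}\log^nY\bigr).
\end{equation}
This remains true when $P(\xi)\geq Y^{-1/2}$, for then $|w(\xi)|\leq Y^{1/2}$.

\section{Counting elements of given trace}

Formula~\eqref{eq:main} lets us test whether $\fa$ contains a conjugate of a given number. We now use this test to recover the field together with its grading.

\begin{theorem}\label{thm:count}
For each $n\geq2$ there is $c_0=c_0(n)$ with the following property. Let $K,L$ be totally real number fields of degree $n$, let $0\prec\delta\in\fd_K^{-1}$ and $0\prec\delta'\in\fd_L^{-1}$, and let
\[
 H=\max\{\Delta_K,\ \Delta_L,\ N(\delta)\Delta_K,\ N(\delta')\Delta_L\}.
\]
If $t_{K,\delta}(m)=t_{L,\delta'}(m)$ for all $m\leq H^{c_0}$, then there are a field isomorphism $\iota\colon K\to L$ and a unit $\ve\in U_L$ such that $\iota(\delta)=\ve\delta'$.
\end{theorem}

Note that $\alpha\mapsto\ve\,\iota(\alpha)$ is then an isomorphism of graded semigroups. Note also that an arbitrary semigroup isomorphism $\OK^+\to\OL^+$ carries the trace to a grading with the same counting function, which is how the theorem implies that of~\cite{KR}.

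\begin{proof}
Let $\fa=(\delta\fd_K)^{-1}$ and $\fb=(\delta'\fd_L)^{-1}$. As $\OK$ is a Dedekind domain, $\fa=\OK+\mu\OK$ for some $\mu$, which we may change modulo $\OK$. The successive minima of $\OK$ in the maximum norm are at least $1$, so by Minkowski's second theorem they are at most $\sqrt{\Delta_K}$. Hence every point of $\bR^n$ is within $R=n\sqrt{\Delta_K}$ of $\OK$ in this norm, and we can arrange that $|\mu_j-3jR|\leq R$ for all $j$.

Then the $\mu_j$ are distinct, so $\xi=\mu_1\geq2$ has degree $n$. With $B=4n^2H^2$, we have $0<\mu_j\leq B$ and, by~\eqref{eq:height}, $h(\xi)\leq\log B$.

Let $A>C$ be a sufficiently large constant depending on $n$, and consider the numbers $Y=B^{A^s}$ for $s=1,\dots,2C+1$. Each interval in Lemma~\ref{lem:good} contains at most one of them, so we can fix one that is good for both $(\fa,\xi)$ and $(\fb,\xi)$. Choose $c_0(n)$ so that $H^{c_0}\geq Y^2$ for all these values of $s$. The hypothesis and~\eqref{eq:trivial} give
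\begin{equation}\label{eq:close}
 |G_K(z)-G_L(z)|\ll e^{-\pi Y}BY^n\ll1.
\end{equation}

We have $|\mu_1-z|=1/Y$ and $|\mu_j-z|\leq B+1\leq T$ for all $j$, so $|w(\xi)|\gg YB^{1-n}$. As $\mu\in\fa$ and $Y\geq B^A$ with $A$ large, \eqref{eq:main} yields $|G_K(z)|\gg YB^{-n}$. If $\fb$ contained no conjugate of $\xi$, then~\eqref{eq:main} for $L$ would give $|G_L(z)|\ll BY^{1/2}\log^nY$. For large $A$ this contradicts~\eqref{eq:close}.

Hence there is an isomorphism $\iota\colon K\to L$ with $\iota(\mu)\in\fb$, and so $\iota(\fa)\subset\fb$. In particular $N(\fb)\leq N(\fa)$. By symmetry the two norms are equal, and thus $\iota(\fa)=\fb$. Since $\iota(\fd_K)=\fd_L$, the totally positive elements $\iota(\delta)$ and $\delta'$ generate the same fractional ideal.
\end{proof}

For the trace itself, that is, for $t_K=t_{K,1}$, nothing needs to be assumed about the degree or the discriminant of the second field.

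\begin{corollary}\label{cor:trace}
For each $n\geq2$ there is $c=c(n)$ with the following property. Let $K$ be a totally real number field of degree $n$, and let $L$ be any totally real number field. If $t_K(m)=t_L(m)$ for all $m\leq\Delta_K^{c}$, then $K\simeq L$.
\end{corollary}

\begin{proof}
By the inequality of arithmetic and geometric means, the least trace of a totally positive integer is the degree of the field. So $L$ has degree $n$ if $c$ is large.

Let $R=n\sqrt{\Delta_K}$ as above, let $s\geq1$ be an integer, and put $X=3nRs$. The cube $(0,3Rs)^n$ contains at least $s^n$ elements of $\OK^+$, all of trace at most $X$. If $X\leq\Delta_K^c$, then $\OL^+$ also has at least $s^n$ elements of trace at most $X$. These have Euclidean length at most $X$ and mutual distances at least $1$, so a hyperplane contains only $O(X^{n-1})$ of them. For a suitable $s\ll R^{n-1}$ they therefore span $\bR^n$, and then $\Delta_L\leq X^{2n}\leq\Delta_K^{O(1)}$ by Hadamard's inequality. It remains to apply Theorem~\ref{thm:count} with $\delta=\delta'=1$.
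\end{proof}

If the whole sequence is available, then a bounded error can be tolerated.

\begin{theorem}\label{thm:bounded}
If $K,L$ are totally real number fields and the sequence $t_K(m)-t_L(m)$ is bounded, then $K\simeq L$.
\end{theorem}

\begin{proof}
Let $n=[K:\bQ]$. Counting lattice points in a simplex gives $\sum_{m\leq X}t_K(m)\sim X^n/(n!\sqrt{\Delta_K})$. So $K$ and $L$ have the same degree and discriminant, which settles the case $n\leq2$. Suppose that $n\geq3$ and $K\not\simeq L$.

Let $\mu\in\OK$ generate $K$. After adding a rational integer, we may assume that $\xi=\mu_1\geq2$. By Lemma~\ref{lem:good} with $B$ large, all sufficiently large $Y$ are good for both fields. As $L$ contains no conjugate of $\xi$, formula~\eqref{eq:main} gives
\[
 \lim_{Y\to\infty}\frac{|G_K(z)-G_L(z)|}{Y}\geq\frac1{(2\pi)^n\sqrt{\Delta_K}\,D(\mu)},
 \quad\text{where}\quad D(\mu)=\prod_{j\geq2}|\mu_j-\mu_1|.
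\]
For finitely many $\xi$ that are distinct modulo $1$, the sequences $(e^{-2\pi im\xi})_{m\geq1}$ become orthonormal with respect to the weights $2\pi Y^{-1}e^{-2\pi m/Y}$ as $Y\to\infty$. Bessel's inequality for the bounded sequence $t_K-t_L$ thus shows that $\sum D(\mu)^{-2}$ converges, where $\mu$ runs over the classes of generators of $K$ in $\OK/\bZ$.

The map $\mu\mapsto(\mu_j-\mu_1)_{j\geq2}$ identifies $\OK/\bZ$ with a lattice in $\bR^{n-1}$. By Minkowski's theorem, for each $\theta>0$ there is $\mu\in\OK\setminus\bZ$ with $|\mu_j-\mu_1|\leq\theta$ for $j<n$ and $|\mu_n-\mu_1|\ll_K\theta^{2-n}$. For small $\theta$, discreteness forces $|\mu_n-\mu_1|>\theta$. Then $\mu_n$ is a simple root of the characteristic polynomial of $\mu$, so $\mu$ generates $K$. As $0<|\mu_2-\mu_1|\leq\theta$, letting $\theta\to0$ produces infinitely many classes with $D(\mu)\ll_K1$, a contradiction.
\end{proof}

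We finish by showing that the range in Corollary~\ref{cor:trace} has to grow like a power of the discriminant. In each degree $n\geq2$ there are infinitely many totally real fields whose only proper subfield is $\bQ$. In such a field, an irrational $\alpha\in\OK^+$ of trace $m$ satisfies $\Delta_K\leq\prod_{i<j}(\alpha_i-\alpha_j)^2<m^{n(n-1)}$. Hence any two of these fields with $\Delta_K\leq\Delta_L$ have $t_K(m)=t_L(m)$ for all $m\leq\Delta_K^{1/(n(n-1))}$. The exponent $c(n)$ that comes from our proof is far larger than this, and its optimal value remains open.

\begin{thebibliography}{BMR}

\bibitem[AF]{AF} A.~Ash and S.~Friedberg, \emph{Hecke $L$-functions and the distribution of totally positive integers}, Canad. J. Math. \textbf{59} (2007), 673--695.

\bibitem[BMR]{BMR} A.~Barquero-Sanchez, G.~Mantilla-Soler, and N.~C.~Ryan, \emph{Theta series and number fields: theorems and experiments}, arXiv:1910.00202.

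\bibitem[DS]{DS} A.~Dress and R.~Scharlau, \emph{Indecomposable totally positive numbers in real quadratic orders}, J. Number Theory \textbf{14} (1982), 292--306.

\bibitem[He]{He} E.~Hecke, \emph{\"Uber analytische Funktionen und die Verteilung von Zahlen mod.\ eins}, Abh. Math. Sem. Univ. Hamburg \textbf{1} (1922), 54--76.

\bibitem[HK]{HK} T.~Hejda and V.~Kala, \emph{Additive structure of totally positive quadratic integers}, Manuscripta Math. \textbf{163} (2020), 263--278; arXiv:1706.09178.

\bibitem[HS]{HS} L.-C.~Hsia and J.~H.~Silverman, \emph{A quantitative estimate for quasi-integral points in orbits}, Pacific J. Math. \textbf{249} (2011), 321--342; arXiv:0910.4498.

\bibitem[Ka]{Ka} V.~Kala, \emph{Universal quadratic forms and indecomposables in number fields: A survey}, arXiv:2301.13222.

\bibitem[Kd]{Kd} R.~V.~Kadison, \emph{A representation theory for commutative topological algebra}, Mem. Amer. Math. Soc. \textbf{7} (1951).

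\bibitem[KR]{KR} V.~Kala and R.~Roy, \emph{The addition on totally positive integers uniquely determines the totally real number field}, arXiv:2609.09346.

\bibitem[LGI]{LGI} B.~Lemmens, O.~van Gaans, and H.~van Imhoff, \emph{On the linearity of order-isomorphisms}, arXiv:1904.06393.

\bibitem[MR]{MR} G.~Mantilla-Soler and C.~Rivera, \emph{The integral trace form as a complete invariant for real $S_n$ number fields}, arXiv:1812.03133.

\bibitem[Pe]{Pe} R.~Perlis, \emph{On the equation $\zeta_K(s)=\zeta_{K'}(s)$}, J. Number Theory \textbf{9} (1977), 342--360.

\bibitem[Si]{Si} J.~H.~Silverman, \emph{A quantitative version of Siegel's theorem: integral points on elliptic curves and Catalan curves}, J. Reine Angew. Math. \textbf{378} (1987), 60--100.

\bibitem[Sk]{Sk} M.~M.~Skriganov, \emph{Constructions of uniform distributions in terms of geometry of numbers}, Algebra i Analiz \textbf{6} (1994), no.~3, 200--230.

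\bibitem[Ze]{Ze} E.~C.~Zeeman, \emph{Causality implies the Lorentz group}, J. Math. Phys. \textbf{5} (1964), 490--493.

\end{thebibliography}

\end{document}
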